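\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\Rt}{R_{\mathrm{triv}}}
\newcommand{\Rd}{R_{\det}}
\newcommand{\Rs}{R_{\mathrm{SU}}}
\newcommand{\Ra}{R_{\mathrm{all}}}

\begin{document}

\title{Rings of Hermitian modular forms of degree $2$ with integral Fourier coefficients and arbitrary characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the graded $\Z$-algebra of Hermitian modular forms of degree 2
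over $\Q(i)$ with integral Fourier coefficients, with no condition on the
symmetry or the character. Both for the commutator subgroup of the Hermitian
modular group and for $\mathrm{SU}(2,2;\Z[i])$, the least number of homogeneous
generators is 60. For the full group it is 16 with trivial character and 25
with character $\det^{k/2}$. This extends Kikuta's theorem on symmetric forms
with character $\det^{k/2}$. The proof identifies the symmetric forms with a
ring of invariants of Weierstrass equations and uses a congruence modulo 2 for
the Borcherds product of weight 30. We also extend the diagonal Sturm bound
to all of these forms.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be the Hermitian modular group of degree 2 over $\mathcal O=\Z[i]$.
Call a modular form \emph{integral} if its Fourier coefficients lie in $\Z$.
We study the graded $\Z$-algebras of integral forms of the following 4 kinds.
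\begin{center}
\begin{tabular}{ll}
$\Rt$ & forms on $\Gamma$ with trivial character,\\
$\Rd$ & forms on $\Gamma$ of weight $k$ and character $\det^{k/2}$,\\
$\Rs$ & forms on $\Gamma^1=\Gamma\cap\mathrm{SL}_4(\mathcal O)$,\\
$\Ra$ & forms on the commutator subgroup $\Gamma'$ of $\Gamma$.
\end{tabular}
\end{center}
No symmetry under $Z\mapsto{}^tZ$ is assumed. The last ring contains every
integral form on $\Gamma$, whatever its character.

Over $\C$ these rings are known from the work of Freitag~\cite{Freitag},
Aoki~\cite{Aoki}, and Dern and Krieg~\cite{DK}. Work towards an analogue of
Igusa's theorem on integral Siegel modular forms~\cite{Igusa} has dealt with
the subring $B\subset\Rd$ of symmetric forms. Kikuta and Nagaoka~\cite{KN}
determined $B[1/6]$. Kikuta~\cite{Ki1} found generators for the subring
$A\subset B$ of weights divisible by 4, and Kurihara reduced their number to 11
(see \cite[Proposition~4.1]{Ki2}). Recently Kikuta~\cite[Theorem~1.1]{Ki2}
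proved that $B$ is generated by 24 forms of weights at most 50, and by no fewer.
We remove both the symmetry assumption and the restriction on the character.

\medskip\noindent\textit{Notation for the weights.}
Let $\mathbf w$ be the list of 27 weights
\begin{gather*}
4,\,6,\,10,\,10,\,12,\,14,\,16,\,16,\,18,\,20,\,22,\,24,\,26,\,28,\\
28,\,30,\,34,\,36,\,38,\,40,\,40,\,40,\,42,\,44,\,46,\,50,\,52,
\end{gather*}
and let $\mathbf w+c$ be the list obtained by adding $c$ to each entry.

\begin{Thm}\label{thm:main}
The 4 rings are generated over $\Z$ by forms of the following weights.
\begin{center}
\begin{tabular}{lcl}
\hline
Ring & Number & Weights\\
\hline
$\Rt$ & $16$ & $4,8,10,12,12,16,24,28,36,40,48;\ \ 34,44,46,58,70$\\
$\Rd$ & $25$ & those of the $24$ generators of $B$;\ \ $44$\\
$\Rs$ & $60$ & $8,12,30,48,\mathbf w;\ \ 34,42,\mathbf w+34$\\
$\Ra$ & $60$ & $4,12,30,48,\mathbf w;\ \ 30,42,\mathbf w+30$\\
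\hline
\end{tabular}
\end{center}
In each case no smaller set of homogeneous elements generates the ring.
If inhomogeneous generators are allowed, the minimum numbers are
$16$, $25$, $59$ and $59$.
\end{Thm}

The generators are constructed in Sections~\ref{sec:gens} and~\ref{sec:complete}.
The main difficulty is that the symmetric and skew-symmetric parts of an
integral form need not be integral. For example, the skew-symmetric form of
weight 34 is not congruent modulo 2 to a symmetric form of the same weight, but
its product with the Eisenstein series of weight 4 is. We have to find all
congruences of this kind. Kikuta's theorem on $B$ is needed only for the row
$\Rd$, and no step of our argument requires a computer.

Section~\ref{sec:prelim} collects the results that we quote.
Section~\ref{sec:sym} determines the ring of symmetric integral forms on
$\Gamma^1$. In Section~\ref{sec:gen} we find the congruences and prove
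generation. Minimality is proved in Section~\ref{sec:min}, and
Section~\ref{sec:sturm} gives the Sturm bound.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hermitian modular forms and their Fourier expansions}

We follow the conventions of \cite[\S2.1]{Ki2}. The group
$\Gamma=\mathrm U(2,2;\mathcal O)$ acts on the space of complex $2\times2$
matrices $Z=(z_{ij})$ with $(Z-{}^t\ol Z)/2i>0$, and the automorphy factor in
weight $k$ is $\det(CZ+D)^k$. A form is symmetric or skew-symmetric if
$F({}^tZ)=F(Z)$ or $F({}^tZ)=-F(Z)$, respectively. Put $z_1=(z_{12}+z_{21})/2$,
$z_2=(z_{12}-z_{21})/2i$, $q_j=e^{2\pi iz_{jj}}$ and $\zeta_j=e^{2\pi iz_j}$. Then
\[
 F=\sum_{m,n\ge0,\ r^2+s^2\le4mn}a_F(m,r,s,n)\,q_1^m\zeta_1^r\zeta_2^sq_2^n .
\]
We order monomials lexicographically by $(n,m,r,s)$. Let $\iota$ interchange
$q_1$ and $q_2$, and let $\sigma$ interchange $\zeta_1$ and $\zeta_2$.

Only even weights occur. For forms on $\Gamma^1$ the exponents are integers.
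These forms are invariant under conjugation of $Z$ by the permutation matrix,
so $\iota F=F({}^tZ)$. Let $S\subset\Rs$ be the subring of symmetric forms.
The transformation law for $\diag(i,1,i,1)$ shows that a form $F\in S$ of
weight $k$ has character $\det^{k/2}$ if and only if $\sigma F=F$, and trivial
character if and only if $\sigma F=(-1)^{k/2}F$.

\subsection{Eisenstein series and the 3 Borcherds products}\label{sec:DK}

We use the following results of Dern and Krieg~\cite{DK}; see also
\cite[\S1]{Woitalla}. The algebra $B\otimes\C$ of all symmetric forms with
character $\det^{k/2}$ is a polynomial ring in forms of weights $4,6,8,10,12$.
The characters of $\Gamma$ are $1,\det,\nu,\nu\det$, and for the last two the
exponents $m,n$ lie in $\frac12+\Z$. There are Borcherds products
$\phi_4,\phi_{10},\phi_{30}$ of weights $4,10,30$ and characters $\nu,1,\nu$.
The first is skew-symmetric and the others are symmetric. The ring of all forms
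on $\Gamma'$ is free over $B\otimes\C$ with basis
\begin{equation}\label{eq:DK}
 \phi_4^i\phi_{10}^j\phi_{30}^l,\qquad i,j,l\in\{0,1\}.
\end{equation}
Put $\phi_{34}=\phi_4\phi_{30}$ and $\phi_{44}=\phi_{10}\phi_{34}$.

We normalize the products to be integral with first coefficient $\pm1$.
They are then units in the ring of iterated Laurent series over $\Z$ attached
to our order. Hence, if $\phi$ is a monomial in them,
\begin{equation}\label{eq:unit}
 G\phi\text{ integral}\quad\Longrightarrow\quad G\text{ integral}.
\end{equation}
The square $\phi_4^2$ is the symmetric cusp form of weight 8, and the terms of
$\phi_4$ of least degree in $q_1,q_2$ are
$(q_1q_2)^{1/2}\prod_j(\zeta_j^{1/2}-\zeta_j^{-1/2})$. Therefore
$\iota\phi_4=\phi_4$. Since $\iota\phi_{34}=-\phi_{34}$, we get
$\iota\phi_{30}=-\phi_{30}$.

Let $H_4,K_6\in B$ be the Eisenstein series with constant term 1.
Kikuta~\cite[(3.1)]{Ki2} showed that
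\begin{equation}\label{eq:eis}
 H_4=1+48\Sigma_1,\qquad K_6=1+72\Sigma_1+864\Sigma_2
\end{equation}
with integral series $\Sigma_1,\Sigma_2$. The coefficients of $q_1$ and $q_2$
are $240$ in $H_4$ and $-504$ in $K_6$. The formula of Krieg and Dern
\cite[Theorem~2.1]{Ki1} gives the following coefficients at $(1,r,s,1)$.
\begin{equation}\label{eq:table}
\begin{array}{c|rrrr}
 r^2+s^2&4&2&1&0\\ \hline
 H_4&240&2880&7680&14400\\
 K_6&-504&6048&32256&102816\\
 (H_4^3-K_6^2)/1728&1&-2&-24&-188
\end{array}
\end{equation}

\subsection{Weak Jacobi forms}\label{sec:jacobi}

Let $\varphi_{-2,1},\varphi_{0,1},\varphi_{-1,2}$ be the generators of the ring
of weak Jacobi forms over $\C[E_4,E_6]$ \cite[\S9]{EZ}. They satisfy
\begin{equation}\label{eq:EZ}
 432\varphi_{-1,2}^2=\varphi_{-2,1}
 (\varphi_{0,1}^3-3E_4\varphi_{-2,1}^2\varphi_{0,1}+2E_6\varphi_{-2,1}^3).
\end{equation}
Put $u=\varphi_{-2,1}$ and $v=(\varphi_{0,1}-\varphi_{-2,1})/12$. The classical expansions
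\begin{align*}
 u&=(\zeta-2+\zeta^{-1})\prod_{n\ge1}
   \frac{(1-q^n\zeta)^2(1-q^n\zeta^{-1})^2}{(1-q^n)^4},\\
 \frac vu&=\frac1{\zeta-2+\zeta^{-1}}
   +\sum_{n\ge1}\sum_{j\mid n}j(\zeta^j-2+\zeta^{-j})q^n
\end{align*}
show that $u,v$ are integral, that $v=1+O(q)$, and that
\begin{equation}\label{eq:v}
 v\equiv1+(\zeta^2+\zeta^{-2})q\pmod{2,\,q^4}.
\end{equation}

A weak Jacobi form of index $(d,d)$ in $(z_1,z_2)$ is a sum of products of weak
Jacobi forms in $z_1$ and in $z_2$ \cite[Theorem~2.4]{WW2}. So if it is nonzero,
its weight is at least $-4d$. If it is odd in each variable, it is divisible by
$\varphi_{-1,2}(z_1)\varphi_{-1,2}(z_2)$.

Let $fq_2^d$ be the first Fourier--Jacobi term of a nonzero form $F$ on
$\Gamma^1$. If $\iota F=F$, then $f=O(q_1^d)$ and $f/\eta^{24d}$ is a weak Jacobi
form. Hence
\begin{equation}\label{eq:bound}
 \text{a nonzero symmetric form which is $O(q_2^d)$ has weight at least }8d.
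\end{equation}
If $\iota F=-F$, then $f=O(q_1^{d+1})$ and $f$ is odd in each variable. Dividing
by $\eta^{24(d+1)}\varphi_{-1,2}(z_1)\varphi_{-1,2}(z_2)$ for $F=\phi_{34}$ gives
$d\ge2$ and $24-12d\ge-4(d-2)$. Thus $d=2$, the quotient is constant, and
\begin{equation}\label{eq:34}
 \phi_{34}=\pm\eta^{72}\varphi_{-1,2}(z_1)\varphi_{-1,2}(z_2)\,q_2^2+O(q_2^3).
\end{equation}
This way of using the first Fourier--Jacobi coefficient is due to Aoki~\cite{Aoki}.

For $f=\sum_{n\ge1}\sum_{r,s}c(n,r,s)q^n\zeta_1^r\zeta_2^s$ put
\[
 f^{[j]}=\sum_{m,n\ge1}\sum_{r,s}c(mn,r,s)(q_1^m\zeta_1^r\zeta_2^sq_2^n)^j .
\]
If $f$ is a Jacobi cusp form of even weight $k$ and index $(1,1)$, its Maa{\ss}
lift $\sum_{j\ge1}j^{k-1}f^{[j]}$ is a symmetric form of weight $k$ on
$\Gamma^1$. See \cite{Gritsenko}, and \cite{KRW} for the passage from the
orthogonal group to $\Gamma^1$.

\section{Construction and integrality of the symmetric generators}\label{sec:sym}

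We construct an abstract ring $J$, find its generators, and then show that
$J\simeq S$. Over $\C$, the correspondence between generators of such rings and
weak Jacobi forms is due to Aoki~\cite{Aoki} and Wang and Williams~\cite{WW}.
Our reduction modulo the discriminant is an algebraic version of the study of
integral Jacobi forms by their $q^0$-terms, as in Gritsenko and Wang~\cite{GW}.
For Weierstrass equations and integral Jacobi forms in one variable, see also~\cite{BY}.

\subsection{A ring of invariants}

Let $\W=\Z[b_2,b_4,b_6,b_8]/(4b_8-b_2b_6+b_4^2)$, where $b_j$ has weight $j$.
Let $V$ be the subring of the polynomial ring $\Z[u_1,v_1,u_2,v_2]$ generated by
\[
 \alpha=u_1u_2,\qquad\beta=v_1u_2,\qquad\gamma=u_1v_2,\qquad\delta=v_1v_2 .
\]
We give these 4 elements the weights $8,10,10,12$ and \emph{degree} 1.
Elements of $\W$ have degree 0. Put $\ep=\beta-\gamma$ and $\omega=\beta+\gamma$.
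Then $V$ is free over $\Z[\alpha,\ep,\delta]$ with basis $1,\beta$, and
\begin{equation}\label{eq:beta}
\begin{gathered}
 \beta^2=\alpha\delta+\ep\beta,\qquad
 \beta^3=\alpha\ep\delta+\ep^2\beta+\alpha\beta\delta,\\
 \beta^4=\alpha\ep^2\delta+\alpha^2\delta^2+\ep^3\beta+2\alpha\ep\beta\delta .
\end{gathered}
\end{equation}
Let $\sigma$ interchange $\beta$ and $\gamma$. Its fixed ring in $V$ is
$\Z[\alpha,\omega,\delta]$.

Translation of the $x$-coordinate of a Weierstrass equation gives an action
$T_t$ of the additive group on $\W$. We extend it to $\W\otimes V$ as follows.
\begin{align*}
 T_tb_2&=b_2+12t,& T_tb_6&=b_6+2b_4t+b_2t^2+4t^3,\\
 T_tb_4&=b_4+b_2t+6t^2,& T_tb_8&=b_8+3b_6t+3b_4t^2+b_2t^3+3t^4,\\
 T_tu_i&=u_i,& T_tv_i&=v_i-tu_i .
\end{align*}
For a ring $\Lambda$ let $J(\Lambda)$ consist of the $F\in\Lambda\otimes\W\otimes V$
with $T_tF=F$ for an indeterminate $t$. Put $J=J(\Z)$. These rings are graded by
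weight and by degree, and $J/pJ\subset J(\F_p)$.

The elements $\alpha$, $\ep$,
\[
 c_4=b_2^2-24b_4,\quad c_6=-b_2^3+36b_2b_4-216b_6,\quad\Delta=(c_4^3-c_6^2)/1728
\]
belong to $J$. Differentiation at $t=0$ shows the same for
\begin{align*}
 X_{12}&=12\delta+b_2\omega+2b_4\alpha,\\
 X_{24}&=6\delta^2+b_2\omega\delta+b_4(\omega^2+2\alpha\delta)
        +3b_6\alpha\omega+2b_8\alpha^2 .
\end{align*}
For $1\le j\le4$ the polynomials
$f_j^{(i)}=u_i^j\,(T_tb_{2j})|_{t=v_i/u_i}=(12/j)v_i^j+\cdots$
are also fixed by $T_t$. They satisfy $432f_3=f_1^3-3c_4u^2f_1-2c_6u^3$,
where the index $i$ is omitted.

Over $\Q$, setting $b_2=0$ gives an isomorphism
\begin{equation}\label{eq:slice}
 J\otimes\Q\simeq\Q[b_4,b_6]\otimes V
\end{equation}
with inverse $G\mapsto(T_tG)|_{t=-b_2/12}$. Thus $J\otimes\Q$ is generated by
$c_4$, $c_6$ and
\begin{equation}\label{eq:ratgens}
 \alpha,\quad b_2\alpha+12\beta,\quad b_2\alpha+12\gamma,\quad
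 b_2^2\alpha+12b_2\omega+144\delta .
\end{equation}

\subsection{Reduction modulo the discriminant}

Define $\pi\colon\W\otimes V\to V[h]$ by $(b_2,b_4,b_6,b_8)\mapsto(h,0,0,0)$.

\begin{Lem}\label{lem:kernel}
For $\Lambda=\Z$, $\Q$ or $\F_p$, the kernel of $\pi$ on $J(\Lambda)$ is
$\Delta J(\Lambda)$.
\end{Lem}

\begin{proof}
If $F$ is invariant and $\pi(F)=0$, then each coefficient of $F$ in
$\Lambda\otimes\W$ vanishes at all translates
\begin{equation}\label{eq:nodal}
 (h+12t,\ ht+6t^2,\ ht^2+4t^3,\ ht^3+3t^4)
\end{equation}
of $(h,0,0,0)$. Over a field of characteristic different from 2, $16\Delta$ is the
discriminant of $4x^3+b_2x^2+2b_4x+b_6$. It is absolutely irreducible, and over
the algebraic closure the points \eqref{eq:nodal} give all such cubics with a
multiple root.

In characteristic 2 put $(b_2,b_4,b_6)=(a_1^2,a_1a_3,a_3^2)$. This identifies
$\F_2\otimes\W$ with the part of $\F_2[a_1,a_3,b_8]$ of even degree in $a_1,a_3$.
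Here $\Delta=a_1^4b_8+a_1^3a_3^3+a_3^4$ is absolutely irreducible, and
\eqref{eq:nodal} gives all its zeros with $a_1\ne0$.

So $\Delta$ divides $F$ over each of the fields. It also does so over $\Z$,
because $\Delta$ is a nonzerodivisor modulo every prime. The quotient is invariant.
\end{proof}

Let $\partial$ be the derivation of $V$ with $\partial v_i=u_i$ and
$\partial u_i=0$. Put
\[
 C=\{x\in V\mid\partial x\in12V\},\qquad
 N=\Bigl\{\sum_jF_jh^j\in V[h]\Bigm|\partial F_0=12F_1\Bigr\}.
\]
For $x\in C$ write $[x]=x+h\,\partial x/12$, so that $N=[C]\oplus h^2V[h]$.
We call $F_0$ the constant term. Differentiating $T_tF=F$ at $t=0$ and setting
all $b_j=0$ gives $\pi(J)\subset N$. Put $P_\ell=\Z[\alpha,\ep,\delta^\ell]$.

\begin{Lem}\label{lem:C}
After localization at $3$, the $P_3$-module $C$ is generated by $3V$, $1$ and
$\beta^3$. After localization at $2$, the $P_4$-module $C$ is generated by $4V$ and
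$1,\,2\delta^2,\,2\beta^2,\,2\beta^2\delta^2,\,\beta^4$.
Consequently the ring $C$ is generated by
\begin{equation}\label{eq:C}
\begin{gathered}
 \alpha,\ \ep,\ 12\delta,\ 6\delta^2,\ 4\delta^3,\ 3\delta^4,\
 6\beta^2,\ 4\beta^3,\ 3\beta^4,\ 6\beta^2\delta^2,\\
 12\beta,\ 12\beta\delta,\ 12\beta\delta^2,\ 12\beta\delta^3 .
\end{gathered}
\end{equation}
\end{Lem}

\begin{proof}
The elements \eqref{eq:C} lie in $C$. Let $\ell=3$ or $4$, and write
\begin{equation}\label{eq:coords}
 x=\sum_{0\le j<\ell}(x_j+y_j\beta)\delta^j,\qquad x_j,y_j\in P_\ell .
\end{equation}
Modulo $\ell$ the map $\partial$ is $P_\ell$-linear. We have
\begin{equation}\label{eq:partial}
 \partial(\delta^j)=j(2\beta-\ep)\delta^{j-1},\qquad
 \partial(\beta\delta^j)=(2j+1)\alpha\delta^j+j\ep\beta\delta^{j-1}.
\end{equation}
Hence, with $x_\ell=0$, the condition $\ell\mid\partial x$ says that for $0\le j<\ell$
\[
 (2j+1)\alpha y_j\equiv(j+1)\ep x_{j+1},\qquad j(2x_j+\ep y_j)\equiv0\pmod\ell .
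\]

For $\ell=3$ this gives $x_2\equiv y_2\equiv0$, $x_1\equiv\ep y_1$ and
$\alpha y_0\equiv\ep^2y_1$. So $(x_1,y_0,y_1)$ is congruent to a multiple of
$(\alpha\ep,\ep^2,\alpha)$, which corresponds to $\beta^3$ by \eqref{eq:beta}.

For $\ell=4$ we find that $y_3\equiv0$, that $x_3$ is even, and then that
$(x_3,y_2)$ is congruent to a multiple of $(2\alpha,2\ep)$. This accounts for
$2\beta^2\delta^2$. The other conditions say that there are $e,e'\in P_4$ with
\[
 (y_1,x_1,y_0)\equiv(2\ep e,\alpha e',\ep e')\pmod4,\qquad
 x_2\equiv\alpha e,\quad\alpha e'\equiv\ep^2e\pmod2 .
\]
By the last congruence, $(e,e')$ is a multiple of $(\alpha,\ep^2)$ modulo 2.
After subtracting a multiple of $\beta^4$ we may take $e$ and $e'$ even.
What remains modulo $4V$ is a combination of $1$, $2\delta^2$ and $2\beta^2$.

Thus \eqref{eq:C} generates $C$ locally at 2 and 3. At other primes it generates $V$.
\end{proof}

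\begin{Prop}\label{prop:N}
The map $\pi$ induces an isomorphism $J/\Delta J\simeq N$. The elements
$h^2\delta^l$, $[4\delta^3]$ and $[3\delta^4]$ have $\sigma$-invariant lifts.
\end{Prop}

\begin{proof}
It suffices to construct lifts over $\Z_{(p)}$ for each prime $p$. Put
\[
 (\ell,\psi(t),\theta)=\begin{cases}
 (4,\ T_tb_8,\ b_2^2-27b_4),&p=2,\\
 (3,\ T_tb_6,\ b_2^2-32b_4),&p\ne2 .\end{cases}
\]
The polynomial $\psi$ has degree $\ell$, and its leading coefficient is a unit.
For $F\in\W\otimes V$ let $\Tr F$ be the sum of $T_tF$ over the roots $t$ of $\psi$,
counted with multiplicity. It lies in $\Z_{(p)}\otimes\W\otimes V$.
It is invariant, since $T_s$ sends $T_tF$ to $T_{s+t}F$ and $\psi(t)$ to $\psi(s+t)$.

Under $\pi$ the polynomial $\psi$ becomes $t^3(3t+h)$ or $t^2(4t+h)$.
By \eqref{eq:nodal}, $\pi(T_t\theta)$ vanishes at the nonzero root. Therefore
\[
 \pi(\Tr(\theta F))=(\ell-1)h^2\pi(F),\qquad
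 \pi(\Tr x)|_{h=0}=\ell x\quad(x\in V).
\]
So the image of $\pi$ contains $h^2V[h]$, and its ring of constant terms contains
$\ell V$. That ring also contains $\alpha$, $\ep$ and the second row below.
\[
\begin{array}{ccccccc}
 X_{24}&f_2^{(1)}u_2^2&f_3^{(1)}u_2^3&f_4^{(1)}u_2^4&
 f_3^{(1)}f_3^{(2)}&f_4^{(1)}f_4^{(2)}&f_4^{(1)}f_2^{(2)}u_2^2\\[2pt]
 6\delta^2&6\beta^2&4\beta^3&3\beta^4&16\delta^3&9\delta^4&18\beta^2\delta^2
\end{array}
\]
By Lemma~\ref{lem:C} it is $\Z_{(p)}\otimes C$, which proves surjectivity.
The last assertion holds because $\Tr$ commutes with $\sigma$ and
$f_j^{(1)}f_j^{(2)}$ is $\sigma$-invariant.
\end{proof}

\subsection{The 31 generators}\label{sec:gens}

For each $x$ in \eqref{eq:C} choose a bihomogeneous lift $g(x)\in J$ of $[x]$.
Choose also a bihomogeneous lift $g(x)$ of each of the 16 monomials
\begin{equation}\label{eq:h}
 x=h^i\beta^j\delta^l,\qquad i\in\{2,3\},\quad j\in\{0,1\},\quad0\le l\le3 .
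\end{equation}
We take $g(\alpha)=\alpha$, $g(\ep)=\ep$, $g(12\delta)=X_{12}$ and
$g(6\delta^2)=X_{24}$. We take $g(h^2\delta^l)$, $X_{36}=g(4\delta^3)$ and
$X_{48}=g(3\delta^4)$ to be $\sigma$-invariant.

Modulo 2 the element $X_{36}$ is a polynomial in $\alpha,\ep,\delta$ over
$\F_2\otimes\W$. Its value at $\ep=0$ is invariant and is killed by $\pi$.
By the proof of Lemma~\ref{lem:kernel} this value is divisible by $\Delta$, so it
is $0$ or $\Delta\alpha^3$. Subtracting $\Delta\alpha^3$ if necessary, we arrange
that it is $0$.

Let $\G$ consist of $\Delta$ and the 30 lifts. Put $U_{16}=g(h^3\beta)$,
$U_{30}=g(4\beta^3)$ and
\[
 \G^*=\G\setminus\{\alpha,\Delta,U_{30},X_{48}\}.
\]
The weights of the members of $\G^*$ form the list $\mathbf w$. We have
\begin{equation}\label{eq:U}
\begin{aligned}
 2U_{16}&=c_4X_{12}-12g(h^2\delta)+\ep g(h^3),\\
 3U_{30}&=\alpha\ep X_{12}+\ep^2g(12\beta)+\alpha g(12\beta\delta),
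\end{aligned}
\end{equation}
where $c_4=g(h^2)$. Indeed, both identities hold after applying $\pi$, and
$\Delta J$ is zero in these weights and degrees.

\begin{Prop}\label{prop:gens}
The ring $J$ is generated by $\G$. Its subring $J_A$ of $\sigma$-invariant
elements of weights divisible by $4$ is generated by
\begin{equation}\label{eq:A}
 \Delta,\ \alpha,\ \ep^2,\ X_{12},\ X_{24},\ X_{36},\ X_{48},\
 g(h^2\delta^l)\quad(0\le l\le3).
\end{equation}
\end{Prop}

\begin{proof}
By induction on the weight we may work modulo $\Delta$. From \eqref{eq:beta} and
the identity $\delta^4=[4\delta^3]\delta-[3\delta^4]$, the monomials \eqref{eq:h}
generate $h^2V[h]$ over $\Z[h^2,\alpha,\ep,[4\delta^3],[3\delta^4]]$.
With Lemma~\ref{lem:C} this proves the first assertion.

Since $\omega^2=\ep^2+4\alpha\delta$, the ring $\pi(J_A)$ lies in
$V_A=\Z[h^2,h\omega,\alpha,\ep^2,\delta]$. A constant term $\sum x_j\delta^j$ with
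$x_j\in\Z[\alpha,\ep^2]$ lies in $C$ exactly when $12\mid jx_j$ for all $j$.
It is then a polynomial in $\alpha,\ep^2,12\delta,6\delta^2,4\delta^3,3\delta^4$,
as one sees locally at each prime. Finally $h\omega=[12\delta]-12\delta$, so the
identity for $\delta^4$ shows that $h^2V_A$ lies in the ring generated by the
images of \eqref{eq:A}.
\end{proof}

\subsection{Integral Fourier coefficients}\label{sec:psi}

For $x$ of degree 1 in $V\otimes\Q$, substitute the series $u,v$ of
Section~\ref{sec:jacobi} in the variable $z_i$ for $u_i,v_i$, and abbreviate
$(\eta^{24}x)^{[j]}$ to $x^{[j]}$. With $e_j=(j^2-1)/12$, define
\begin{gather*}
 \Psi(b_2)=1,\quad\Psi(b_4)=-2\Sigma_1,\quad\Psi(b_6)=4\Sigma_2,\quad
 \Psi(b_8)=\Sigma_2-\Sigma_1^2,\\
 \Psi(\alpha)=\sum_{j\ge1}j^7\alpha^{[j]},\qquad
 \Psi(\delta)=\sum_{j\ge1}j^7(j^4\delta+j^2e_j\omega+e_j^2\alpha)^{[j]},\\
 \Psi(\beta)=\sum_{j\ge1}j^7(j^2\beta+e_j\alpha)^{[j]},\qquad
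 \Psi(\gamma)=\sum_{j\ge1}j^7(j^2\gamma+e_j\alpha)^{[j]}.
\end{gather*}
These series are integral because $j^2e_j\in\Z$.

\begin{Prop}\label{prop:iso}
These formulas define a ring homomorphism $\Psi$ on $\W\otimes V$ with the
following properties.
\begin{enumerate}
\item Let $F\in J(\F_p)$ be nonzero of weight $k$. Write its component of least
degree $d$ as $\Delta^jG$ with $\pi(G)\ne0$. Then $8d+12j\le k$, and
\[
 \Psi(F)=\bigl(G^\circ q_1^{d+j}+O(q_1^{d+j+1})\bigr)q_2^d+O(q_2^{d+1}).
\]
Here $G^\circ\ne0$ is the value of $\pi(G)$ at $h=v_1=v_2=1$,
$u_i=\zeta_i-2+\zeta_i^{-1}$.
\item The map $\Psi$ gives isomorphisms $J\simeq S$ and $J_A\simeq A$ of graded rings.
\end{enumerate}
\end{Prop}

\begin{proof}
The relation of $\W$ is respected, and \eqref{eq:eis} gives $\Psi(c_4)=H_4$ and
$\Psi(c_6)=-K_6$. The images of the 4 elements \eqref{eq:ratgens} are the
Maa{\ss} lifts $F_8,F_{10},F_{10}',F_{12}$ of the Jacobi cusp forms
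$\eta^{24}\varphi_{a,1}(z_1)\varphi_{b,1}(z_2)$ with $a,b\in\{-2,0\}$. Hence
\[
 144\bigl(\Psi(\alpha)\Psi(\delta)-\Psi(\beta)\Psi(\gamma)\bigr)
 =F_8F_{12}-F_{10}F_{10}'
\]
is a symmetric form of weight 20. It is $O(q_2^3)$, so it vanishes by
\eqref{eq:bound}. Thus $\Psi$ is well defined. It maps $J$ into $S$ and
preserves weights.

For (1), note that $\Psi(x)=\eta^{24}xq_2+O(q_2^2)$ for $x\in V$ of degree 1, that
$\Psi(\Delta)=\eta^{24}+O(q_2)$, and that $\Sigma_1,\Sigma_2$ vanish at
$q_1=q_2=0$. This gives the expansion. A monomial of $V[h]$ of given weight and
degree is determined by its exponents in $u_1,u_2$, so $G^\circ\ne0$.
The weight of $G$ is at least $8d$.

By (1), $\Psi$ is injective modulo every prime on the component $J_k$ of weight
$k$. Hence it is injective, and every integral series in $\C\Psi(J_k)$ lies in
$\Psi(J_k)$. By \eqref{eq:slice} and \eqref{eq:DK}, both $J\otimes\C$ and the ring of
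all symmetric forms on $\Gamma^1$ have Hilbert series
\[
 \frac{1+x^{10}}{(1-x^4)(1-x^6)(1-x^8)(1-x^{10})(1-x^{12})}.
\]
So $\Psi(J)=S$. As $\Psi$ commutes with $\sigma$, also $\Psi(J_A)=A$.
\end{proof}

From now on we identify $J$ with $S$ and $J_A$ with $A$. Then $\alpha$ is a cusp
form of weight 8, and $\ep$ has weight 10 with $\sigma\ep=-\ep$. Both have first
coefficient $\pm1$. Thus $\alpha=\phi_4^2$, and we fix the sign of $\phi_{10}$ by
$\ep=\phi_{10}$.

\section{Generation for every character}\label{sec:gen}

In this section a bar denotes the image modulo 2. In particular
$\ol J=J/2J\subset J(\F_2)$ and $\ol N\subset\ol V[h]$.

\subsection{A congruence for the form of weight 30}

In $\ol\W\otimes\ol V$ put
\[
 \rho=b_2\delta+b_4\ep+b_6\alpha,\qquad\chi=\Delta\rho+b_2^3\ep^2 .
\]
The definitions give, modulo 2,
\begin{equation}\label{eq:mod2}
 c_4\equiv b_2^2,\quad c_6\equiv b_2^3,\quad X_{12}\equiv b_2\ep,\quad
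 X_{24}\equiv\ep\rho,\quad f_3^{(1)}f_3^{(2)}\equiv\alpha\rho^2 .
\end{equation}
It follows that $\rho$ and $\chi$ lie in $J(\F_2)$. Their weights are 14 and 26.

\begin{Prop}\label{prop:cong}
We have $\phi_{30}\equiv\phi_4\Psi(\chi)\pmod2$.
\end{Prop}

\begin{proof}
We work modulo 2. Suppose that $E=\phi_{30}-\phi_4\Psi(\chi)$ is nonzero.
By \eqref{eq:mod2}, $E^2$ is the Fourier expansion of the element
\[
 \phi_{30}^2-\Delta^2f_3^{(1)}f_3^{(2)}-\alpha c_6^2\ep^4\in\ol J
\]
of weight 60. By \eqref{eq:EZ} and \eqref{eq:34} it is $O(q_2^4)$.
Proposition~\ref{prop:iso}(1) gives $d,j,G$ with $d\ge4$ and $8d+12j\le60$.
The exponents of $q_1,q_2$ in $E$ lie in $\frac12+\Z$, so $d$ and $d+j$ are odd.
Hence $j=0$ and $d\in\{5,7\}$.

Since $\iota E=E$, both exponents are at least $d/2$ in every term of $E$.
Now set $q_1=q_2=q$. Then $\phi_{30}$ vanishes. With $y_i=\zeta_i+\zeta_i^{-1}$
we conclude that
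\begin{equation}\label{eq:diag}
 \Psi(\chi)=\xi q^{d-1}+O(q^d),\qquad y_1y_2\,\xi^2=G^\circ\ne0 .
\end{equation}

We compute $\Psi(\chi)=\Delta\Psi(\delta)+\phi_{10}^2$ on this locus directly.
In an $\iota$-invariant series only the terms with $m=n$ survive. So
\eqref{eq:table} gives
\[
 \Delta=(y_1+y_2)^2q^2+\Delta_2q^4+O(q^6),\qquad
 \Delta_2=\sum_{r,s}a_\Delta(2,r,s,2)\zeta_1^r\zeta_2^s .
\]
Also $\phi_{10}^2=(y_1+y_2)^2q^4+O(q^8)$. The summand $j=2$ of $\Psi(\delta)$ is
even. So is the coefficient of $q^4$ in $\eta^{24}v_1v_2$, by \eqref{eq:v} and
$\eta^{24}\equiv q+O(q^9)$. Thus $\Psi(\delta)=q^2+O(q^6)$, and
\[
 \Psi(\chi)=\Delta_2q^6+O(q^8).
\]

Comparison with \eqref{eq:diag} gives $d=7$ and $\xi=\Delta_2$. As $G$ has weight
60 and degree 7, every monomial of $G^\circ$ has degree at least 12 in $y_1,y_2$.
So $a_\Delta(2,r,s,2)$ is odd for some $r,s$ with $r+s\ge5$. Since
$r^2+s^2\le16$, we have $\{r,s\}=\{2,3\}$. The Hermitian matrix with index
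$(2,3,2,2)$ has determinant $3/4$ and represents 1 at the vector $(1,-1)$.
It is therefore $\mathrm{GL}_2(\mathcal O)$-equivalent to the one with index
$(1,1,0,1)$. By \eqref{eq:table} and $\sigma\Delta=\Delta$, the coefficient in
question is $-24$. This is a contradiction.
\end{proof}

For the reduction modulo 2 of Igusa's form of weight 35, compare
Nagaoka~\cite{Nagaoka}.

\subsection{Lifting invariants from characteristic 2}

We now decide which multiples of $\chi$ lie in $\ol J$. Put
$I=\{y\in\ol V\mid hy\in\ol N\}$. It consists of the classes of $\partial x/12$
with $x\in C\cap2V$. By Lemma~\ref{lem:C}, locally at 2 the module $C\cap2V$ is
generated over $P_4$ by $2C$, $4V$, $2\delta^2$, $2\beta^2$ and
$2\beta^2\delta^2$. So \eqref{eq:partial} shows that $I$ is the
$\ol P_4$-module generated by
\begin{equation}\label{eq:I}
\begin{gathered}
 \alpha,\ \ep;\qquad\alpha\delta^2,\ \ep\delta^2;\qquad
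 \ep\delta,\ \alpha\beta,\ \alpha\delta+\ep\beta;\\
 \alpha\delta^3+\ep\beta\delta^2,\ \ \alpha\beta\delta^2+\ep^2\beta\delta .
\end{gathered}
\end{equation}
These 4 groups involve disjoint parts of the basis $\delta^j,\beta\delta^j$
$(0\le j\le3)$ of $\ol V$. The 2 relations in the last group are linearly
independent modulo $\alpha$, so they produce no $\alpha$-torsion in $\ol V/I$.
Hence the submodule of $\ol V/I$ killed by powers of $\alpha$ is free over
$\F_2[\delta^4]$ with basis
\begin{equation}\label{eq:torsion}
 1,\quad\delta^2,\quad\delta,\quad\beta,\quad\alpha\delta .
\end{equation}
For an element of weight $k$ and degree $d$ put $\kappa=k-12d$. Thus
$h,\alpha,\beta,\ep,\delta$ have $\kappa=2,-4,-2,-2,0$, respectively.

\begin{Lem}\label{lem:lift}
Let $F\in J(\F_2)$ be bihomogeneous. Then $F\in\ol J$ in each of the following cases.
\begin{enumerate}
\item $\Delta F\in\ol J$.
\item $\kappa(F)\le-4$.
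\item $\kappa(F)\le8$ and $\pi(F)\in\ol N$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) If $\Delta F=\ol G$ with $G\in J$, then $\pi(G)\in N\cap2V[h]=2N$.
Proposition~\ref{prop:N} gives $G\in2J+\Delta J$.

(2) Take any lift $\widetilde F\in\W\otimes V$. Since
$T_s(\beta/\alpha)=\beta/\alpha-s$, the element
$(T_t\widetilde F)|_{t=\beta/\alpha}$ is invariant. It reduces to $F$, so
$\alpha^nF\in\ol J$ for large $n$. Thus $\alpha^n\pi(F)\in\ol N$.

The image of $C$ in $\ol V$ is $\ol C=\ol P_4+\ol P_4\beta^4$. Its generators $1$
and $\beta^4$ are independent modulo $\alpha$, so $\ol V/\ol C$ has no
$\alpha$-torsion. Hence the constant term of $\pi(F)$ lies in $\ol C$.
Modulo $\ol N$ we can then write $\pi(F)\equiv hy$, where $\alpha^ny\in I$ and
$\kappa(y)\le-6$. The elements \eqref{eq:torsion} have $\kappa\ge-4$, so $y\in I$
and $\pi(F)\in\ol N$. By Proposition~\ref{prop:N} and Lemma~\ref{lem:kernel},
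$F\in\ol J+\Delta F'$ for some $F'\in J(\F_2)$ with $\kappa(F')=\kappa(F)-12$.
Induction on the weight finishes the proof.

(3) We again have $F\in\ol J+\Delta F'$, and (2) applies to $F'$.
\end{proof}

\begin{Prop}\label{prop:q}
The ideal $\mathfrak q=\{G\in J\mid\ol G\chi\in\ol J\}$ equals
$\{G\in J\mid\ol G\rho\in\ol J\}$. It is generated by $2$, $\alpha^2$ and $\G^*$, and
\[
 J/\mathfrak q=\F_2[\Delta,X_{48},\alpha]/(\alpha^2).
\]
In particular, $\alpha G\in\mathfrak q$ if and only if $G\in\mathfrak q+\alpha J$.
\end{Prop}

\begin{proof}
The first assertion follows from $b_2^3\ep^2\in\ol J$ and
Lemma~\ref{lem:lift}(1). It shows that $\mathfrak q$ is bigraded.

Let $G\in\G^*\cup\{\alpha^2\}$. Then $\kappa(G)\le6$, so $\kappa(\ol G\rho)\le8$.
The constant term $x$ of $\pi(\ol G)$ is $0$, $\ep$, $\alpha^2$ or $\beta^4$, and
$\pi(\ol G\rho)\equiv hx\delta\pmod{h^2}$. By \eqref{eq:I} the elements $\ep\delta$
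and $\alpha^2\delta$ lie in $I$. So does
\[
 \beta^4\delta=\ep^2\cdot\alpha\delta^2+\alpha(\alpha\delta^3+\ep\beta\delta^2)
 +\ep(\alpha\beta\delta^2+\ep^2\beta\delta).
\]
Lemma~\ref{lem:lift}(3) gives $G\in\mathfrak q$.

By Proposition~\ref{prop:gens} and \eqref{eq:U}, the ring $J/(2,\alpha^2,\G^*)$ is
spanned by the monomials $\Delta^iX_{48}^j\alpha^l$ with $l\le1$. No two of them
have the same weight and degree, so it remains to show that none lies in
$\mathfrak q$. By Lemma~\ref{lem:lift}(1) we may assume $i=0$. Then
$\pi(\ol X_{48}^{\,j}\alpha^l\rho)\equiv h\alpha^l\delta^{4j+1}\pmod{h^2}$,
which is not in $\ol N$ by \eqref{eq:torsion}.
\end{proof}

For the trivial character we need the following variant.

\begin{Prop}\label{prop:e}
The ideal $\{G\in A\mid\ol G\chi\in\ep\ol A\}$ of $A$ is
$\mathfrak e=(2,\ep^2,X_{12},X_{24},X_{36})$. Moreover,
\begin{equation}\label{eq:epchi}
 \ep\chi\equiv\Delta X_{24}+X_{12}^3\pmod2 .
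\end{equation}
\end{Prop}

\begin{proof}
The congruence follows from \eqref{eq:mod2}, and it shows that $\ep^2$ has the
required property. Note that $\ol A$ and $\rho$ lie in the polynomial ring
$\ol\W[\alpha,\ep,\delta]$.

Let $G=X_{12j}$ with $1\le j\le3$. By \eqref{eq:mod2} and the choice of $X_{36}$,
we have $\ol G=\ep G'$ in this ring. Here $G'$ is invariant and
$\pi(G')=h\delta^{j-1}$. Since
$\ol G\chi=\ep(\Delta G'\rho+\ol{c_4X_{12}G})$, it suffices to show that
$G'\rho\in\ol A$. By Lemma~\ref{lem:kernel},
\[
 G'\rho=\ol{g(h^2\delta^j)}+\Delta F,
\]
where $F\in\ol\W[\alpha,\ep,\delta]$ is invariant of degree $j$ with $\kappa(F)=-8$.
There is no nonzero multiple of $\Delta$ with this weight and degree, so $F$ is
determined by $\pi(F)$. The possible monomials of $\pi(F)$ are
\[
 \alpha^2,\quad h^2\alpha^3,\quad h\ep\alpha^2,\quad\ep^2\alpha,\quad\alpha^2\delta .
\]
By Lemma~\ref{lem:lift}(2) the constant term lies in $\ol C$, which excludes
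$\alpha^2\delta$. The others come from $\alpha^2$, $c_4\alpha^3$, $X_{12}\alpha^2$
and $\ep^2\alpha$ in $A$. Thus every element of $\mathfrak e$ has the required
property.

Conversely, $\ep$ is prime in $\ol\W[\alpha,\ep,\delta]$ and does not divide
$\chi$. So it suffices to show that $G\in A$ and $\ep\mid\ol G$ imply
$G\in\mathfrak e$. We use $h^2V_A\subset\pi(A)$ and $h\omega=[12\delta]-12\delta$
from the proof of Proposition~\ref{prop:gens}. They show that
$\pi(A)/\pi(\mathfrak e)$ is spanned over $\F_2$ by the elements
$\alpha^j[3\delta^4]^l$ and $h^{2i}\alpha^j\delta^l$ with $i\ge1$. Modulo 2 and
$\ep$ these become distinct monomials of $\F_2[h,\alpha,\delta]$, while
$\pi(G)$ and $\pi(\mathfrak e)$ vanish. Hence $\pi(G)\in\pi(\mathfrak e)$.
So $G\in\mathfrak e+\Delta G''$ with $G''\in A$ and $\ep\mid\ol{G''}$, and we
conclude by induction on the weight.
\end{proof}

\subsection{Completing generation}\label{sec:complete}

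Let $R$ be one of the 4 rings, and let $R_0$ be its subring fixed by $\iota$.
By \eqref{eq:DK} and \eqref{eq:unit}, $R_0$ is as in the table below, and the forms
with $\iota F=-F$ make up $R_0\phi$. For $\Ra$ one first separates the terms with
integral and with half-integral exponents.
\begin{center}
\begin{tabular}{llll}
\hline
$R$&$R_0$&$\phi$&Generators $G_i$ of $\mathfrak a$\\
\hline
$\Rt$&$A\oplus\phi_{10}A$&$\phi_{34}$&$2,\ \phi_{10},\ X_{12},\ X_{24},\ X_{36}$\\
$\Rd$&$B$&$\phi_{44}$&$1$\\
$\Rs$&$S$&$\phi_{34}$&$2,\ \phi_4^2,\ \G^*$\\
$\Ra$&$S\oplus\phi_4S$&$\phi_{30}$&$2,\ \phi_4^3,\ \G^*$\\
\hline
\end{tabular}
\end{center}
For $F\in R$ define $\lambda(F)\in R_0$ by $F-\iota F=\lambda(F)\phi$. The map
$\lambda$ is $R_0$-linear with kernel $R_0$. Let $\mathfrak a$ be its image.
A homogeneous $G\in R_0$ lies in $\mathfrak a$ exactly when
$G\phi\equiv P\pmod2$ for some $P\in R_0$ of the same weight as $G\phi$.
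In that case $G=\lambda((P+G\phi)/2)$.

We verify the last column. By Propositions~\ref{prop:cong} and~\ref{prop:iso}(1),
these congruences are equivalent to identities in $J(\F_2)$.
\begin{enumerate}
\item For $\Rd$, the congruence \eqref{eq:epchi} shows that
\[
 \Theta_{44}=\bigl(\phi_{44}+\phi_4^2(\Delta X_{24}+X_{12}^3)\bigr)/2
\]
is integral. Hence $\mathfrak a=B$ and $\Rd=B\oplus B\Theta_{44}$.
\item For $\Rt$, the same form gives $\phi_{10}\in\mathfrak a$. For $G\in A$ the
condition is $\ol G\alpha\chi\in\ep\ol A$. It holds for $G\in\mathfrak e$.
It implies $\ep\mid\ol G$, and hence $G\in\mathfrak e$ by the proof of
Proposition~\ref{prop:e}.
\item For $\Rs$, the condition is $\alpha G\in\mathfrak q$. Thus
$\mathfrak a=\mathfrak q+\alpha S$ by Proposition~\ref{prop:q}.
\item For $\Ra$ and $G=G'+\phi_4G''$ with $G',G''\in S$, the condition is
$G'\in\mathfrak q$ and $\alpha G''\in\mathfrak q$. Thus
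$\mathfrak a=\mathfrak q\oplus\phi_4(\mathfrak q+\alpha S)$.
\end{enumerate}
For each $G_i$ choose $P_i$ as above, with $P_i=0$ if $G_i=2$, and put
$\Theta^{(i)}=(P_i+G_i\phi)/2$. Then
\begin{equation}\label{eq:module}
 R=R_0+\sum_iR_0\,\Theta^{(i)} .
\end{equation}

The ring $A\oplus\phi_{10}A$ is generated by the 11 forms \eqref{eq:A}, with $\ep$
in place of $\ep^2$. The ring $B$ has Kikuta's 24 generators. The ring $S$ is
generated by $\G$, and $S\oplus\phi_4S$ by $\G$ with $\phi_4$ in place of $\alpha$.
Adjoining the $\Theta^{(i)}$ gives $11+5$, $24+1$, $31+29$ and $31+29$ generators,
of the weights stated in Theorem~\ref{thm:main}.

For $\Rs$ and $\Ra$ we may replace $U_{16}$ and $U_{30}$ by their sum. This follows
from \eqref{eq:U} and $U_{16}=3(U_{16}+U_{30})-2U_{16}-3U_{30}$. It leaves 59
generators, one of them inhomogeneous.

\section{Minimality}\label{sec:min}

For a graded ring $R$ let $R_+$ be its ideal of positive weight. As in
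\cite[\S5]{Ki2}, consider the graded $\F_p$-space
\[
 Q_p(R)=R_+/(pR_++R_+^2).
\]
Any generating set has at least $\dim Q_p(R)$ elements. A homogeneous generating
set has at least $\dim Q_p(R)_k$ elements of weight $k$, for every $k$ and $p$.

\subsection{The symmetric generators}

\begin{Lem}\label{lem:minS}
The $30$ elements of $\G\setminus\{U_{30}\}$ are linearly independent in $Q_2(S)$.
The elements $U_{30}$ and $g(h^3\delta^2)$ are linearly independent in $Q_3(S)$.
\end{Lem}

\begin{proof}
In weight 12 and degree 0 the products are spanned by $c_4^3$ and $c_6^2$.
Both reduce to $b_2^6$, so $\Delta\ne0$ in $Q_2(S)$. It now suffices to prove
independence of the other 29 elements in $Q_2(N)$.

Consider the map $N\to\F_2[h,\beta,\delta]/(h^4,\beta^2,\delta^4)$ given by
$\alpha=\ep=0$. It kills $[x]$ for every $x$ in \eqref{eq:C}, since
$\partial x/12\in\alpha V+\omega V$. So it kills $N_+^2$, while the 16 monomials
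\eqref{eq:h} stay independent. Under $h\mapsto0$ those monomials vanish.
It therefore suffices to show that the 13 elements of \eqref{eq:C} other than
$4\beta^3$ are independent in $Q_2(C)$.

We localize at 2, where these 13 elements generate $C$. A product of at least 2
of them of degree at most 4 lies in $2C+\alpha C_++\ep C_+$. Indeed, if it involves
neither $\alpha$ nor $\ep$, it lies in $8V$ or is a multiple of $4\delta^4$,
$4\beta^4$ or $4\beta^2\delta^2$. Use the coordinates \eqref{eq:coords} with
$\ell=4$, and write $x_j\langle M\rangle$ for the coefficient of a monomial $M$ in
$x_j$. By Lemma~\ref{lem:C} and \eqref{eq:beta}, $x_2\langle\alpha\rangle$ is even
on $C$, and the 13 linear forms
\begin{gather*}
 x_0\langle\alpha\rangle,\quad x_0\langle\ep\rangle,\quad
 x_1\langle1\rangle/4,\quad x_2\langle1\rangle/2,\quad x_3\langle1\rangle/4,\quad
 x_0\langle\delta^4\rangle,\\
 x_1\langle\alpha\rangle/2,\quad x_2\langle\alpha^2\rangle,\quad
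 x_3\langle\alpha\rangle/2,\quad y_j\langle1\rangle/4\quad(0\le j\le3)
\end{gather*}
are integral on $C$. It follows that they are even on $2C+\alpha C_++\ep C_+$.
Their values on the 13 elements, in the order of \eqref{eq:C}, form the identity
matrix modulo 2. This proves the first assertion.

The elements $U_{30}$ and $g(h^3\delta^2)$ have different degrees, so we need only
show that each is nonzero in $Q_3(N)$. By Lemma~\ref{lem:C}, the elements of $C$ of
degree at most 2 lie in $\F_3[\alpha,\ep]$ modulo 3. Their products do too, but
$\beta^3$ does not. Next set $\alpha=\beta=\gamma=0$. An element of $N$ then has no
term linear in $h$, and its coefficients at $\delta$ and $\delta^2$ are divisible
by 3. So the coefficient of $h^3\delta^2$ is divisible by 3 on $N_+^2$.
\end{proof}

Our 11 generators of $A\oplus\phi_{10}A$ belong to $\G\setminus\{U_{30}\}$, so they
are independent in $Q_2$ of that ring. The quotient of $S\oplus\phi_4S$ by $\phi_4$
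is $S/\alpha S$, and $\phi_4$ is nonzero in $Q_2(S\oplus\phi_4S)$. So
Lemma~\ref{lem:minS} also holds for $S\oplus\phi_4S$, with $\phi_4$ in place of
$\alpha$. Finally $\dim Q_2(B)=24$ by \cite[\S5.3]{Ki2}. Thus in the 4 cases
\begin{equation}\label{eq:Q0}
 \dim Q_2(R_0)=11,\quad24,\quad30,\quad30 .
\end{equation}

\subsection{The lower bound for the 4 rings}

Let $w\ge30$ be the weight of $\phi$. Define an ideal $\mathfrak r\subset R_0$ by
\[
 \mathfrak r=(\alpha),\quad(\alpha),\quad(\Delta,\alpha),\quad(\Delta,\phi_4)
\]
in the 4 cases. The ring $R_0/\mathfrak r$ has no $\Z$-torsion. In the first 2
cases this follows from \eqref{eq:unit}. In the others it is $N/\alpha N$, which
embeds in $V[h]/\alpha V[h]$ because $\partial\alpha=0$.

We can take all $P_i$ in $\mathfrak r$. For $G_i=\phi_4^2$ in $\Rs$ and
$G_i=\phi_4^3$ in $\Ra$, take $P_i=\Delta P'+c_6\alpha^2\ep^2$, where $P'\in J$ lifts
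$\alpha^2\rho$. In every other case Propositions~\ref{prop:q} and~\ref{prop:e}
give a multiple of $\alpha$, or of $\phi_4$ for $\Ra$.

\begin{Lem}\label{lem:minR}
For every prime $p$ the map $Q_p(R_0)\to Q_p(R)$ is injective. For $p=2$ the
$\Theta^{(i)}$ are linearly independent in its cokernel.
\end{Lem}

\begin{proof}
By \eqref{eq:module}, the map $R\to(R_0/\mathfrak r)\otimes\Q$ given by
$F\mapsto(F+\iota F)/2$ takes values in $R_0/\mathfrak r$. It is $R_0$-linear.
It is multiplicative on products of weight less than $2w$, since one factor then
lies in $R_0$. Also $Q_p(R_0/\mathfrak r)_k=Q_p(R_0)_k$ for $k>12$. This proves
injectivity for $12<k<2w$. For $k<w$ the rings $R$ and $R_0$ agree, and for $k>52$
we have $Q_p(R_0)_k=0$.

For $\Rd$ the second assertion is clear, as all products of weight 44 lie in $B$.
In the other cases let $\mathfrak m=2R_0+(R_0)_+$, so that
$\mathfrak a\subset\mathfrak m$. We claim that the $G_i$ form a basis of
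$\mathfrak a/\mathfrak m\mathfrak a$. Those other than $\phi_4^3$ are independent
even in $\mathfrak m/\mathfrak m^2=(2\Z/4\Z)\oplus Q_2(R_0)$. In the case of $\Ra$,
the element $\phi_4^3$ lies in $\mathfrak m^2$. If it lay in
$\mathfrak m\mathfrak a$, it would lie in the ideal generated by the other $G_i$.
That ideal is contained in $\mathfrak q\oplus\phi_4\mathfrak q$, whereas
$\alpha\notin\mathfrak q$. This proves the claim.

It remains to show that $\lambda(R_+^2)\subset\mathfrak m\mathfrak a$.
By \eqref{eq:module} we need only consider
\[
 \lambda(\Theta^{(i)}\Theta^{(j)})=(G_iP_j+G_jP_i)/2 .
\]
This element lies in $\mathfrak r$, because $R_0/\mathfrak r$ has no torsion.
Its weight is at least 30, so it lies in $\mathfrak m^2$. Modulo
$\mathfrak m\mathfrak a$ it is a sum of distinct $G_l$ of that weight.
These are independent modulo $\mathfrak m^2$, so the sum is empty.
\end{proof}

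By \eqref{eq:Q0} and Lemma~\ref{lem:minR},
\[
 \dim Q_2(R)=16,\quad25,\quad59,\quad59 .
\]
Section~\ref{sec:complete} gives generating sets of these sizes. In the last 2 cases
our homogeneous generators other than $U_{30}$ form a basis of $Q_2(R)$.
So their number is minimal in every weight other than 30. In weight 30 we use
$p=3$. By Lemmas~\ref{lem:minS} and~\ref{lem:minR}, the forms $U_{30}$ and
$g(h^3\delta^2)$ are independent in $Q_3(R)$. For $\Ra$ they remain independent
together with $\phi_{30}$, since the component of weight 30 is
$(R_0)_{30}\oplus\Z\phi_{30}$ and all products lie in the first summand.
Hence 60 homogeneous generators are necessary, and Theorem~\ref{thm:main} is proved.
\hfill\qedsymbol

\section{The Sturm bound for every character}\label{sec:sturm}

Kikuta proved the following bound for forms in $B$ and showed that it is already
sharp there \cite[Proposition~6.1]{Ki2}.

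\begin{Prop}
Let $p$ be a prime and let $F\in\Ra$ have weight $k$. If
$a_F(m,r,s,n)\equiv0\pmod p$ whenever $m,n\le k/8$, then $F\equiv0\pmod p$.
\end{Prop}

\begin{proof}
By Proposition~\ref{prop:iso}(1), the assertion holds for the Fourier expansion of
any element of $J(\F_p)$ of weight $k$. We treat the parts of $F$ with integral and
with half-integral exponents separately. Multiplying the second by $\phi_4$ raises
$k$ by 4 and both exponents by at least $1/2$. So we may assume that $F\in\Rs$.

The forms $P=F+\iota F$ and $G\phi_{34}=F-\iota F$ satisfy the hypothesis, and
$P,G\in S$. Hence $P\equiv0\pmod p$. If $G\not\equiv0\pmod p$, then
Proposition~\ref{prop:iso}(1) and \eqref{eq:34} give a nonzero coefficient of
$G\phi_{34}$ modulo $p$ with $m,n\le(k-34)/8+3<k/8$. So $G\equiv0\pmod p$ as well.
This settles odd $p$. For $p=2$ we now have $F=P'+G'\phi_{34}$ with $P',G'\in S$.
By Proposition~\ref{prop:cong}, $F$ reduces to the Fourier expansion of
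$\ol{P'}+\ol{G'}\alpha\chi\in J(\F_2)$, which has weight $k$.
Hence $F\equiv0\pmod2$.
\end{proof}

\end{document}
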